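\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,tikz}
\usepackage[text={155mm,222mm},centering]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\xto}{\xrightarrow}

\title{Movie moves for equivariant cobordisms with isolated fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodzik, Dai, Mallick and Stoffregen found $39$ moves relating the movies of equivariantly isotopic cobordisms between involutive links, under the hypothesis that the involution has no isolated fixed points on the cobordism. We remove this hypothesis. Nine explicit further moves, in five families, suffice. No family can be omitted, and no list of fewer than nine further moves will do. The proof normalizes the surface near its fixed points throughout an isotopy and needs no new classification of singularities. It also gives movie moves for every finite subgroup of $SO(3)$, for cobordisms all of whose fixed points are isolated. This covers periodic links of every period.
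\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The movie move theorem of Carter and Saito \cite{CS} is the usual tool for proving that a map assigned to a link cobordism is an isotopy invariant; see \cite{Jac}, and \cite{MWW} for the passage from $\R^3$ to $S^3$. Equivariant versions of Khovanov homology \cite{LW,BDMSkh,Sano} call for an equivariant version of this tool. They concern \emph{involutive links}, that is, links in $S^3=\R^3\cup\{\infty\}$ preserved by the half-turn $\tau(x,y,z)=(-x,y,-z)$. Reidemeister moves for such links appear in the work of Lobb and Watson \cite{LW}. Borodzik, Dai, Mallick and Stoffregen \cite[Theorem 1.4]{BDMS} recently gave a list of $39$ movie moves, valid for cobordisms on which $\tau$ has no isolated fixed points.

This hypothesis suits strongly invertible knots, but it is very restrictive for periodic ones. A $2$-periodic knot has odd linking number with the axis, so \emph{every} orientable equivariant surface that it bounds has an isolated fixed point. The general case is left open in \cite[Remark 1.5]{BDMS}, where it is expected to require a study of degenerate equivariant maps from $\R^2$ to $\R^3$. In this paper we settle the general case and determine how many additional moves it takes.

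\subsection{Main results}
We project to the $xy$-plane and draw the axis vertically, with $y$ increasing to the north. Write $\one$ for the tangle formed by two vertical arcs, one on each side of the axis. Let $a$ be the crossing on the axis whose over-strand has positive slope, and let $a^{-1}$ be the opposite crossing. On four strands, $a$ crosses the middle two, and $b$ denotes the symmetric pair of crossings, of the same kind, between the two left strands and between the two right strands. Words are read from north to south. If a symmetric tangle $T$ has two northern and two southern ends, then $\wh T$ is obtained by joining its left ends on the left and its right ends on the right. Thus $\wh\one$ is a pair of circles and $\wh a$ is a figure-eight curve.

By \cite[Section 8.5]{BDMS}, an isolated fixed point appears in a movie as one of eight \emph{singular moves}. These are the singular births and saddles
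\[
B_\pm\colon\emptyset\to\wh{a^{\pm1}},\qquad X_\pm\colon\one\to a^{\pm1},
\]
and their time reverses $\ol B_\pm$ and $\ol X_\pm$. We call a movie \emph{nonsingular} if it has no singular move, and a cobordism \emph{nonsingular} if it has no isolated fixed point.

The new movie moves are listed in Table~\ref{tab:moves}. Reidemeister moves carry the names used in \cite{BDMS}, and the S-move takes a crossing on the axis through $\infty$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|l|l|c|}\hline
Family & First movie & Second movie & Moves\\ \hline
(F-1) & $\emptyset\xto{B_\pm}\wh{a^{\pm1}}$ & $\emptyset\xto{\text{off-axis birth}}\wh\one\xto{X_\pm}\wh{a^{\pm1}}$ & 2\\
 & $\wh{a^{\pm1}}\xto{\ol B_\pm}\emptyset$ & $\wh{a^{\pm1}}\xto{\ol X_\pm}\wh\one\xto{\text{off-axis death}}\emptyset$ & 2\\ \hline
(F-2) & $a^{\pm1}\xto{\ol X_\pm}\one$ & $a^{\pm1}\xto{X_\mp}a^{\mp1}a^{\pm1}\xto{\text{R-2}}\one$ & 2\\ \hline
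(F-3) & $\one\xto{X_-}a^{-1}$ & the movie in Figure~\ref{fig:F3} & 1\\ \hline
(F-4) & $bab\xto{X_+}baba$ & $bab\xto{X_+}abab\xto{\text{M-3}}baba$ & 1\\ \hline
(F-5) & $\wh T\xto{X_+}\wh{Ta}$ & $\wh T\xto{X_+}\wh{aT}\xto{\text{S}}\wh{Ta}$ & 1\\ \hline
\end{tabular}
\medskip
\caption{The nine moves at an isolated fixed point. Each exchanges the two movies in its row.}\label{tab:moves}
\end{table}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.85,thick,ov/.style={preaction={draw=white,line width=4pt}}]
\draw (-1,1) to[bend left=50] (-1,-1);
\draw (1,1) to[bend right=50] (1,-1);
\foreach \s in {1,-1}{
 \draw plot[domain=-.9:0,smooth] ({4+(\s)*(.2+(\x)*(\x))},{(\s)*3*(\x)*(.45-(\x)*(\x))});
 \draw[ov] plot[domain=0:.9,smooth] ({4+(\s)*(.2+(\x)*(\x))},{(\s)*3*(\x)*(.45-(\x)*(\x))});}
\draw plot[domain=-1:1,smooth] ({8+(\x)},{-1.8*(\x)*(.45-(\x)*(\x))});
\draw[ov] plot[domain=-1:1,smooth] ({8+(\x)},{1.8*(\x)*(.45-(\x)*(\x))});
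\draw (11,-1)--(13,1); \draw[ov] (11,1)--(13,-1);
\foreach \s in {0,4,8,12} \draw[thin,dotted] (\s,-1.2)--(\s,1.2);
\draw[thin,->] (1.5,0)--node[above,scale=.8]{IR-1}(2.5,0);
\draw[thin,->] (5.5,0)--node[above,scale=.8]{$X_+$}(6.5,0);
\draw[thin,->] (9.5,0)--node[above,scale=.8]{M-2}(10.5,0);
\end{tikzpicture}
\caption{The second movie of (F-3).}\label{fig:F3}
\end{figure}

\begin{thm}\label{thm:main}
Let $M_0$ and $M_1$ be movies of orientable equivariant cobordisms in $S^3\times[0,1]$, with the same first and last diagrams. No assumption is made on the fixed points. The cobordisms are equivariantly isotopic rel boundary if and only if $M_0$ and $M_1$ are related by a sequence of the following:
\begin{itemize}
\item commutations of moves that take place in disjoint regions;
\item the movie moves of \cite[Theorem 1.4]{BDMS};
\item the moves \textup{(F-1)--(F-5)}.
\end{itemize}
\end{thm}

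We deduce this from a statement whose proof does not depend on the list in \cite{BDMS}. Let $Y$ be $S^3$ or $\R^3$. A \emph{replacement} exchanges a nonsingular part of a movie, possibly empty, for another nonsingular movie that represents an equivariantly isotopic cobordism in $Y\times[0,1]$.

\begin{thm}\label{thm:relative}
Two movies with the same first and last diagrams represent equivariantly isotopic cobordisms in $S^3\times[0,1]$, orientable or not, if and only if they are related by commutations, replacements and \textup{(F-1)--(F-5)}. The same holds in $\R^3\times[0,1]$ with \textup{(F-5)} omitted.
\end{thm}

Our next result shows that the table is optimal. In the count, the \emph{variants} of a move, obtained by reversing $y$, $z$ or time, are regarded as different moves; see Definition~\ref{def:move}.

\begin{thm}\label{thm:sharp}
Work in $S^3\times[0,1]$, and allow all commutations and replacements.
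\begin{enumerate}
\item None of the families \textup{(F-1)--(F-5)} follows from the other four and their variants.
\item Any list of movie moves that can take the place of \textup{(F-1)--(F-5)} in Theorem~\ref{thm:relative} has at least nine members.
\end{enumerate}
\end{thm}

Finally, let $G\subset SO(3)$ be any nontrivial finite group. Call a $G$-invariant cobordism \emph{pseudofree} if only finitely many of its points have nontrivial stabilizer. This holds whenever $G$ acts freely on the boundary links and preserves an orientation of the cobordism. Movies of such cobordisms are drawn on a quotient surface, a plane with one or two punctures. They involve one new elementary move, which pushes an arc across a puncture. The definitions are in Section~\ref{sec:groups}.

\begin{thm}\label{thm:groups}
Every pseudofree cobordism in $S^3\times[0,1]$ is represented by a movie. Two movies with the same ends represent equivariantly isotopic cobordisms if and only if they are related by commutations, by Carter--Saito moves away from the punctures, and by:
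\begin{itemize}
\item the move \textup{(P-1)}, which passes a crossing on either side of a puncture;
\item if $G$ is cyclic, the sweep-around move \textup{(P-2)}.
\end{itemize}
\end{thm}

\begin{remark}
For a rotation of order at least three, every invariant cobordism between links not containing the axis is pseudofree. Hence Theorems~\ref{thm:main} and~\ref{thm:groups} together treat rotations of every finite order with no hypothesis on fixed points. We do not treat curves of fixed points for noncyclic groups, and we do not claim that the list in \cite{BDMS} is minimal.
\end{remark}

\subsection{Main methods}
Near an isolated fixed point, an invariant surface is the graph of an invariant function on the plane normal to the axis. Such functions form a vector space. We can therefore deform any isotopy so that the germ at each fixed point is at all times one chosen model, that of $X_+$. Degenerate germs then never occur. The seven moves (F-1)--(F-3) serve only to express the other singular moves through $X_+$.

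It remains to show that $X_+$ commutes with everything that happens outside a small ball. This needs only two moves: (F-4) for a strand passing over the ball, and (F-5) for the ball passing through $\infty$.

The form of our intermediate result, Theorem~\ref{thm:extend}, is modeled on Juh\'asz's presentation of cobordism categories by surgeries \cite{Juh}. Move (F-4) is analogous to passing a double point of an immersed surface through another sheet of its projection; see \cite{CCKK} for movie moves in that setting. Move (P-2) is the sweep-around move of \cite{MWW}, performed in the quotient.

\subsection{Structure of the article}
Section~\ref{sec:movies} fixes conventions and checks that the new moves are isotopies. Section~\ref{sec:extend} treats isolated fixed points without reference to diagrams, for any finite group. Theorems~\ref{thm:main} and~\ref{thm:relative} are proved in Section~\ref{sec:proof}, Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}, and Theorem~\ref{thm:groups} in Section~\ref{sec:groups}.

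\section{Movies and singular moves}\label{sec:movies}

In this section we recall what we need from \cite{BDMS} and give local models for the moves of Table~\ref{tab:moves}. Throughout the paper, links, cobordisms, isotopies and perturbations are smooth and equivariant. Cobordisms are transverse to the boundary levels, and their isotopies fix the boundary. The time coordinate is $t$.

\subsection{Movies}
An involutive link is required to meet the axis in finitely many points. A \emph{diagram} is symmetric and has only transverse double points. The height functions compatible with a diagram form a convex set, so a diagram determines a link up to canonical isotopy.

A \emph{movie} is a sequence of planar isotopies, equivariant Reidemeister moves, I-moves (if $Y=S^3$), and equivariant Morse moves, including the singular ones. The cobordism it represents is its \emph{trace}. A \emph{commutation} either exchanges consecutive moves with disjoint supports, or carries a move along a planar isotopy. Here an I-move is supported in a disk about $\infty$.

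\begin{thm}[\cite{BDMS}]\label{thm:BDMS}
Let $F$ be a nonsingular cobordism between links that project to diagrams.
\begin{enumerate}
\item $F$ is isotopic to the trace of a nonsingular movie. If $F\subset\R^3\times[0,1]$, then an arbitrarily small perturbation suffices, and no I-move occurs.
\item If $F$ is orientable, any two movies for $F$ are related by the moves of \cite[Theorem 1.4]{BDMS}.
\end{enumerate}
\end{thm}

Part (1) is the general position result of \cite[Theorem 1.2, Section 8.4 and Lemma 9.2]{BDMS}. Part (2) is their Theorem 1.4. We use it only to pass from Theorem~\ref{thm:relative} to Theorem~\ref{thm:main}.

We will also draw diagrams on $S^2=\{z=0\}\cup\{\infty\}$. Extend $S^2$ to an equivariant tubular neighborhood $S^2\times\R\subset S^3$ whose complement consists of two points, the \emph{poles}. The resulting embedding of $\R^2\times\R$ in $S^3$ is isotopic to the usual one, by uniqueness of tubular neighborhoods. We may therefore use it to form traces in $S^3$, and we do so from now on.

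An isotopy of $S^2$ moves any link in $S^2\times\R$. Carrying a fixed point of a diagram through $\infty$ in this way is the I-move. Carrying a crossing on the axis through $\infty$ is the S-move. The trace of an S-move misses the point $\infty$, since the two strands pass on either side of it. As in \cite[Section 6.6]{BDMS}, an S-move can be written as a sequence of Reidemeister moves, and we regard it as an abbreviation for such a sequence with the same trace. Any two choices differ by a replacement.

\subsection{Local models}
The traces of the singular moves are the surfaces
\begin{equation}\label{eq:models}
y=2\varepsilon xz,\qquad t=\sigma_1x^2+\sigma_2z^2,\qquad \sigma_1,\sigma_2,\varepsilon\in\{\pm1\}.
\end{equation}
The signs $(\sigma_1,\sigma_2)=(+,+)$, $(-,+)$, $(+,-)$, $(-,-)$ give $B_\varepsilon$, $X_\varepsilon$, $\ol X_\varepsilon$, $\ol B_\varepsilon$, respectively. We call $(\sigma_1,\sigma_2,\varepsilon)$ the \emph{type} of the move. In \cite{BDMS}, these moves are derived from a generic pair of quadratic forms $y$, $t$ in $(x,z)$. To reach \eqref{eq:models}, complete the square in $z$ in the form $t$, subtract multiples of $t$ and $x^2$ from $y$, and rescale. This changes the frames only by planar isotopies. With $w=x+iz$, the trace of $X_+$ is $w^2=iy-t$.

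\begin{lemma}\label{lem:sound}
The two movies in each row of Table~\ref{tab:moves} have isotopic traces. Except for \textup{(F-5)}, the isotopy lies in $\R^3\times[0,1]$.
\end{lemma}

\begin{proof}
(F-1). Choose an even function $k(x)$ equal to $-x^2$ near $0$ and to $x^2$ for $|x|\ge\frac12$, whose only critical point with $x>0$ is a nondegenerate minimum. Consider the disk
\[
y=2\varepsilon xz,\qquad t=k(x)+z^2\le1.
\]
The map $(x,z)\mapsto(x,2\varepsilon xz)$ is an embedding away from $x=0$. So the movie of this disk is an off-axis birth followed by $X_\varepsilon$. Linear interpolation from $k$ to $x^2$ turns it into $B_\varepsilon$, and changes the last frame by a planar isotopy. For deaths, reverse time.

(F-2). Every nonsingular frame of either movie is a $2$-braid. The traces thus have the form $w^2=f_j(y,t)$, $j=0,1$, where the $f_j$ are complex functions on a square that agree near its boundary. Each has exactly one zero, which is nondegenerate. The signs of the two Jacobians at the zeros agree, since both equal the winding number along the boundary. After an isotopy of the square rel boundary, we may therefore assume that $f_0=f_1$ near a common zero. Then $f_1/f_0$ is smooth and nowhere zero, so it equals $e^g$ with $g=0$ near the boundary. The surfaces $w^2=e^{sg}f_0$ give the isotopy.

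(F-3). Let $\eta$ be odd and nondecreasing, with $\eta'(0)>0$ and $\eta=1$ on $[\frac14,\infty)$. For $|x|\le2$ and $|t|\le1$, consider
\[
t=z^2-x^2,\qquad y=2xz\,\psi,\qquad \psi=\eta(\tfrac12-t^2-x^2).
\]
The double points of a frame occur exactly where $x\psi=0$ and $z\ne0$. The frames undergo an IR-1 move at $t=(1-\sqrt3)/2$, the move $X_+$ at $t=0$, and an M-2 move at $t=1/\sqrt2$. This is Figure~\ref{fig:F3}. Near the boundary we have $\psi=-1$. Linear interpolation from $\psi$ to $-1$ is an isotopy, through graphs of even functions of $(x,z)$, to the trace of $X_-$.

(F-4) and (F-5). Slide the saddle along the two strands that it joins. In (F-4) it passes between the other two strands of $bab$, one of which lies above it and the other below. In (F-5) it follows the closing arcs of $\wh T$ through $\infty$.
\end{proof}

\section{Cobordisms with isolated fixed points}\label{sec:extend}

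We now show that isolated fixed points contribute one kind of generator to the cobordism category, subject only to commutation relations. In this section, a finite group $G$ acts faithfully on a connected oriented $3$-manifold $Y$ without boundary and preserves its orientation.

\subsection{Sites}
An \emph{isolated fixed point} of a cobordism $\Sigma$ is a point $p$ that is isolated among the points of $\Sigma$ with nontrivial stabilizer. Its stabilizer acts freely on $T_p\Sigma\setminus\{0\}$. The stabilizer is therefore cyclic, say of order $n$, and acts on $Y$ locally by rotations about an axis. Moreover $T_p\Sigma$ is the plane in $Y$ normal to this axis. In particular, $p$ is not on the boundary.

The points of $Y$ with nontrivial cyclic stabilizer form a $1$-manifold $A$. Near each component of $A/G$, fix tubular coordinates $(u,y)$ on $Y/G$. Here $y$ lies in $\R$ or $\R/\Z$, and $u=w^n$, with $|u|\le1$, for a complex normal coordinate $w$ on $Y$ that is defined up to $n$th roots of unity. An equation in $u$, $y$ and $t$ describes an invariant set upstairs, and we perform all local constructions on whole orbits.

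Choose an even function $\beta\colon\R\to[0,1]$ supported in $(-\frac12,\frac12)$ and equal to $1$ near $0$. Choose $\kappa\colon\R\to[-1,1]$ with $\kappa(t)=t$ near $0$, with $\kappa(t)=\pm1$ for $\pm t\ge\frac12$, and with $t\kappa(t)>0$ for $t\neq0$. Set
\[
\varphi_r(y,t)=r\beta(y/r)\bigl(1+\kappa(t/r)\bigr)-r,\qquad 0<r\le\tfrac1{10}.
\]
Our model surface is
\begin{equation}\label{eq:box}
u=iy-\varphi_r(y,t).
\end{equation}
Near the origin it is $w^n=iy-t$. It is independent of $t$ where $|y|\ge r/2$. Its levels for $t\le-r/2$ and for $t\ge r/2$ are, respectively, the tangles
\[
T_-=\{u=iy+r\},\qquad T_+=\{u=iy+r-2r\beta(y/r)\}.
\]

\begin{defn}
A \emph{site} on a link $L$ is a cylinder $e=\{|u|\le4r,\ |y-q|\le r\}$ near which $L$ equals $T_-$, translated by $q$. Replacing $T_-$ by $T_+$ gives a link $L^e$. Inserting \eqref{eq:box} in the product cobordism gives an \emph{elementary cobordism} $W(L,e)\colon L\to L^e$.
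\end{defn}

If a cobordism $F$ equals $T_-\times[0,1]$ near $e\times[0,1]$, we say that it is a \emph{product near $e$}. We then write $F^e$ for the result of replacing $T_-$ by $T_+$ at all times. Similarly, a path of pairs $(L_s,e_s)$ gives two invertible cobordisms: the trace $\gamma$ of the links $L_s$, and the trace $\gamma^e$ of the links $L_s^{e_s}$.

\subsection{A normal form for isotopies}

\begin{defn}
A \emph{box} for a cobordism is a set $e\times[c-r,c+r]$, with $e$ a cylinder as above, which misses the boundary levels and near which the cobordism is the translate of \eqref{eq:box} by $(q,c)$. We call $r$ its \emph{size}. A \emph{boxed cobordism} is a cobordism together with disjoint boxes containing all its isolated fixed points.
\end{defn}

\begin{lemma}\label{lem:boxed}
Every cobordism is isotopic to a boxed one. Two isotopic boxed cobordisms are joined by a smooth path of boxed cobordisms.
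\end{lemma}

\begin{proof}
Let $\Sigma_s$, $s\in[0,1]$, be an isotopy. For the first claim, take it to be constant. The isolated fixed points move along smooth paths. We work near one of them, and translate $y$ and $t$ so that it stays at the origin.

The tangent plane at the origin is the $w$-plane for all $s$. By compactness, there are a disk $U$ in the $w$-plane and a square $V$ in the $(y,t)$-plane such that $\Sigma_s\cap(U\times V)$ is the graph of an invariant function $g_s\colon U\to\operatorname{int}V$. The surface $w^n=iy-t$ is the graph of another such function $g$. Replace $g_s$ by $(1-\chi)g_s+\chi g$, where $\chi(w)$ is a radial cutoff function with small support. Linear interpolation shows that this is an isotopy. If $\Sigma_0$ and $\Sigma_1$ are boxed and the support is small enough, they do not change.

For some small $\delta$, every $\Sigma_s$ now meets $\{|u|\le4\delta,\ |y|,|t|\le\delta\}$ in the surface $u=iy-t$. Call a real function $\psi(y,t)$ \emph{admissible} if $\psi=t$ near the origin and $t\psi(0,t)>0$ for $t\ne0$. Admissible functions form a convex set containing $t$ and all $\varphi_r$. For each of them $iy-\psi$ vanishes only at the origin, so $w^n=iy-\psi$ is a smooth surface. Put $r=\delta/3$ and replace $t$ by $(1-\chi')t+\chi'\varphi_r$. Here $\chi'(y,t)$ is supported in $(-\delta,\delta)^2$ and equals $1$ near $[-r,r]^2$. We obtain a path $\Sigma'_s$ of boxed cobordisms. This proves the first claim.

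Suppose that $\Sigma_0$ came with a box of size $r_0$; we may assume $r_0>\delta$. It remains to join $\Sigma_0$ to $\Sigma_0'$ through boxed cobordisms. Take a cutoff function $\chi''$ equal to $1$ near $[-r_0,r_0]^2$ and supported in a slightly larger square. As $\rho$ decreases from $r_0$ to $r$, the admissible functions
\[
(1-\chi'')\varphi_{r_0}+\chi''\varphi_\rho
\]
give a path of cobordisms with boxes of size $\rho$. The last of these functions and the function defining $\Sigma_0'$ both equal $\varphi_r$ near $[-r,r]^2$. Interpolating linearly between them preserves the box of size $r$. All the functions used are bounded by $r_0$, so the rest of the surface is not met. The end $s=1$ is treated in the same way.
\end{proof}

\subsection{Extending functors}
Let $\cC$ be the category of links in $Y$ and isotopy classes of cobordisms. Let $\cC_0$ be the subcategory of nonsingular cobordisms. We allow time intervals of any length, so that boxed cobordisms can be stacked. The next theorem and its proof apply equally if we admit only surfaces with no pointwise fixed component, or only pseudofree surfaces.

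\begin{thm}\label{thm:extend}
Let $J\colon\cC_0\to\cM$ be a functor to any category. Suppose that for each link $L$ with a site $e$ we are given a morphism $\xi(L,e)\colon J(L)\to J(L^e)$, such that:
\begin{enumerate}[label=\textup{(E-\arabic*)}]
\item\label{E1} $\xi(L_1,e_1)\circ J(\gamma)=J(\gamma^e)\circ\xi(L_0,e_0)$ for every path $(L_s,e_s)$;
\item\label{E2} $\xi(L',e)\circ J(F)=J(F^e)\circ\xi(L,e)$ for every nonsingular $F\colon L\to L'$ that is a product near $e$;
\item\label{E3} $\xi(L^e,e')\circ\xi(L,e)=\xi(L^{e'},e)\circ\xi(L,e')$ for disjoint sites $e$, $e'$ on $L$.
\end{enumerate}
Then $J$ extends uniquely to $\cC$ with $J(W(L,e))=\xi(L,e)$.
\end{thm}

\begin{proof}
Let $\Sigma$ have boxes $e_i\times[c_i-r_i,c_i+r_i]$ for $i=1,\dots,k$. Choose regular values $d_i\in(c_i-r_i,c_i+r_i)$ of $t|_\Sigma$, and number the boxes so that $d_1\le\dots\le d_k$. Refill the $i$th box with $T_-$ before time $d_i$ and with $T_+$ afterwards. Cutting at the levels $d_i$ gives nonsingular cobordisms $F_0,\dots,F_k$, where a piece of length zero is an identity. If $L_i$ is the outgoing end of $F_{i-1}$, then
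\[
\Sigma=F_k\circ W(L_k,e_k)\circ\dots\circ F_1\circ W(L_1,e_1)\circ F_0
\]
in $\cC$. We are thus forced to define
\begin{equation}\label{eq:J}
J(\Sigma)=J(F_k)\circ\xi(L_k,e_k)\circ\dots\circ J(F_1)\circ\xi(L_1,e_1)\circ J(F_0).
\end{equation}

If $d_i=d_j$, the two boxes share a level, so $e_i$ and $e_j$ are disjoint. By \ref{E3}, their order does not matter. Next, suppose that $d_i$ is changed to another allowed value, and that no $d_j$ lies strictly between the two. The piece between these levels, with $T_-$ in $e_i$, is nonsingular and is a product near $e_i$. By \ref{E2}, the value of \eqref{eq:J} does not change. These two operations connect all choices of the $d_i$.

Now let $\Sigma_s$ be a path of boxed cobordisms. Distinct values $d_i$ that are allowed for $s_0$ remain allowed for nearby $s$, and the pieces $F_i(s)$ vary smoothly. Let $\gamma_i$ be the trace of $L_i$ between $s_0$ and $s$. The incoming end of $F_i$ has trace $\gamma_i^e$, so
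\[
F_i(s)\circ\gamma_i^e=\gamma_{i+1}\circ F_i(s_0)
\]
in $\cC_0$, where $\gamma_0^e$ and $\gamma_{k+1}$ are identities. Substituting in \eqref{eq:J} and applying \ref{E1} cancels all these traces. Thus $J(\Sigma_s)$ is locally constant, hence constant.

By Lemma~\ref{lem:boxed}, $J$ is well defined on $\cC$. Formula \eqref{eq:J} respects stacking, agrees with the given functor when $k=0$, and sends $W(L,e)$ to $\xi(L,e)$.
\end{proof}

\section{Movie moves}\label{sec:proof}

We return to the half-turn on $Y=S^3$ or $\R^3$, and verify the hypotheses of Theorem~\ref{thm:extend}. Let $\cM$ be the category of diagrams and movies, modulo the moves in Theorem~\ref{thm:relative}. For every link choose an isotopy to a link that projects to a diagram, taking the constant isotopy when possible. Theorem~\ref{thm:BDMS}(1) then gives a functor
\[
J\colon\cC_0\to\cM
\]
that sends a nonsingular cobordism to any of its movies. It is well defined because replacements are allowed.

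A \emph{marking} of a diagram $D$ is a parametrized symmetric rectangle $\Delta$ in which $D$ is the tangle $\one$. The parametrization respects the orientation of the plane and the direction of the axis. Write $X(D,\Delta)$ for the class in $\cM$ of the move $X_+$ performed in $\Delta$. Every move $X_+$ has this form, since its model is invariant under $(x,y)\mapsto(-x,-y)$.

\subsection{Strands passing over the saddle}
Let $F$ be a nonsingular cobordism between diagrams $D$ and $D'$ with a common marking $\Delta$. Suppose that near a block $N=\Delta\times[-h,h]$ it is the product of the tangle $\one$ with the time interval. Replacing $\one$ by $a$ inside $N$ gives a cobordism $F^+$. We say that \emph{$X$ commutes with $F$} if
\[
X(D',\Delta)\circ J(F)=J(F^+)\circ X(D,\Delta).
\]
This property is preserved by composition, and by isotopies of $F$ that keep it a product near $N$.

\begin{lemma}\label{lem:pass}
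If $F$ misses $\{\infty\}\times[0,1]$, then $X$ commutes with $F$.
\end{lemma}

\begin{proof}
When $Y=S^3$, consider the arc formed by $\{\infty\}\times\R$ and the poles. The cobordism misses a neighborhood of its midpoint $\infty$. An ambient isotopy supported near the arc stretches this neighborhood over the whole arc, without moving $N$ or the ends of $F$. So we may assume that $F\subset\R^2\times\R\times[0,1]$. We treat two special cases and then the general one.

\emph{Step 1: no other part of $F$ projects to $\Delta$.} Apply a small perturbation as in Theorem~\ref{thm:BDMS}(1). Near $\Delta$, every frame still consists of two disjoint arcs, and a small planar isotopy holds them still. We get a movie for $F$ that is supported away from $\Delta$. The same movie, with $a$ inserted in $\Delta$, represents $F^+$. The claim follows from commutations.

\emph{Step 2: $F$ is a pass.} By this we mean the trace of an isotopy that moves only an arc $\alpha$ and its image $\tau\alpha$, where $\alpha$ moves with fixed ends as a proper arc in a horizontal disk $\Delta'\times\{z_0\}$. We require that $z_0>h$, that $\Delta\subset\operatorname{int}\Delta'$, and that the disk meets the link only in $\alpha$.

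By Smale's theorem \cite{Smale}, the space of proper arcs in a disk with given ends is contractible. Hence we may replace the motion of $\alpha$ by any other motion between the same positions. If $\Delta$ lies on the same side of both positions, we can avoid $\Delta$ and use Step 1.

Otherwise, choose a small symmetric disk around $\Delta$. Take two positions $\alpha'$ and $\alpha''$ that agree outside this disk and cross it once, with positive slope near $\Delta$. Let $\alpha'$ pass just south of $\Delta$ and $\alpha''$ just north of it. Together with its image under $\tau$ and the two arcs of $\one$, each of them forms the word $bab$. A proper arc in $\Delta'\setminus\Delta$ with given ends is determined up to isotopy by the side on which $\Delta$ lies. So, after reversing time if necessary, we can move $\alpha$ to $\alpha'$, then to $\alpha''$, and then to its final position, with the first and third motions avoiding $\Delta$. Step 1 applies to those two. The middle motion is a planar isotopy when $\Delta$ contains $\one$. It is the M-3 move $abab\to baba$ when $\Delta$ contains $a$. That $X$ commutes with it is exactly (F-4).

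\emph{Step 3: the general case.} Let $\ell$ be the vertical line through the center of $\Delta$. Inside $N$, the cobordism misses $\ell$. After a perturbation, it meets $\ell\times[0,1]$ transversely in finitely many pairs of points, lying on distinct regular levels. Near each such point, $F$ projects diffeomorphically to the plane, and we can flatten it so that $z$ is constant there.

Around one of these levels, $F$ is the trace of an isotopy in which a short horizontal arc and its image under $\tau$ cross $\ell$. Using a cutoff function, let these two arcs move first, within small horizontal disks, and perform the rest of the isotopy afterwards. Then $F$ is a composite of such small motions and of cobordisms that miss $\ell\times[0,1]$. By compactness, the latter miss $U\times\R\times[0,1]$ for a very small disk $U$ about the center of $\Delta$.

Now apply an ambient isotopy that preserves $z$ and expands $U$ radially over a neighborhood of $\Delta$ at all heights $|z|\ge h$. It can be supported over a slightly larger neighborhood of $\Delta$, at heights $|z|>h'$, where $h'<h$ is close to $h$. It then fixes the ends of $F$ and the tangles in $N$. The small motions become passes, and the other pieces satisfy the hypothesis of Step 1. A small perturbation makes the intermediate links project to diagrams, and the lemma follows.
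\end{proof}

\subsection{The point at infinity}
In this subsection $Y=S^3$.

\begin{lemma}\label{lem:sphere}
Let $g_s$ be an isotopy of $S^2$, starting at the identity, which carries a marked planar diagram $(D,\Delta)$ to a marked planar diagram $(D',\Delta')$. Let $\gamma$ and $\gamma^+$ be its traces on $D$ before and after $X_+$. Then
\[
X(D',\Delta')\circ J(\gamma)=J(\gamma^+)\circ X(D,\Delta).
\]
\end{lemma}

\begin{proof}
The map $g\mapsto g^{-1}(\infty)$ is a fibration from the identity component of the group of equivariant diffeomorphisms of $S^2$ to the axis. As a point moves along the axis, it meets fixed points of $D$, crossings of $D$, and the rectangle $\Delta$. It follows that $g_s$ is homotopic, with fixed ends, to a concatenation of isotopies of four kinds and their inverses.
\begin{itemize}
\item The isotopy fixes $\infty$. It is then a planar isotopy, and the claim is a commutation.
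\item It is an I-move away from $\Delta$. The claim is again a commutation.
\item It is an S-move away from $\Delta$. Its trace misses $\infty$ and is a product over $\Delta$, so Lemma~\ref{lem:pass} applies.
\item It carries $\Delta$ through $\infty$ from the north. After a planar isotopy, $D=\wh T$ with $\Delta$ just north of $T$. We may take the isotopy to slide $\Delta$ along the two closing arcs. Then $\gamma$ is the identity and $\gamma^+$ is the S-move, so the claim is (F-5).\qedhere
\end{itemize}
\end{proof}

We can now define $X(D,\Delta)$ for any marked diagram on $S^2$. Move $D\cup\Delta$ off $\infty$ by an isotopy of $S^2$, and conjugate by the images under $J$ of its traces. By Lemma~\ref{lem:sphere}, the result does not depend on the isotopy, and the lemma extends to these diagrams.

\begin{corollary}\label{cor:commute}
For marked diagrams on $S^2$, the morphism $X$ commutes with every nonsingular cobordism $F$ that is a product near $N$.
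\end{corollary}

\begin{proof}
Perturb $F$ to miss the poles. Both $F$ and its end diagrams miss a point of the axis just north of $\Delta$. Move that point to $\infty$ by an isotopy of $S^2$, and apply Lemmas~\ref{lem:sphere} and~\ref{lem:pass}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
The moves preserve the trace by Lemma~\ref{lem:sound}. We prove the converse.

Let $\Pi$ be $S^2$ if $Y=S^3$, and $\R^2$ if $Y=\R^3$. In Section~\ref{sec:extend}, take $w=x+iz$, where $(x,y)$ are coordinates on $\Pi$ along the axis and $z$ is the height. For a site $e$ with center $q$ and size $r$, put
\[
h=\sqrt{2r},\qquad \Delta_e=\{|x|\le h,\ |y-q|\le r\}.
\]
The block $\Delta_e\times[-h,h]$ lies in $e$, and $|w|<h$ on $T_\pm\cap e$. The tangles $T_-$ and $T_+$ project to $\one$ and $a$, and \eqref{eq:box} is the trace of $X_+$.

Call $(L,e)$ \emph{visible} if $L$ projects to a diagram on $\Pi$ and only $T_-$ projects to $\Delta_e$. For such a pair, let $\xi(L,e)$ be the morphism $X$ of the marked diagram. Every pair can be made visible by an isotopy of $L$ that is constant near $e$. Indeed, perturb $L$ off the poles and off the vertical line through $q$, and push the other strands radially away from that line. The same procedure makes two disjoint sites visible at once.

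A path of pairs \emph{transports} a morphism $f\colon J(L_0)\to J(L_0^{e_0})$ to $J(\gamma^e)\circ f\circ J(\gamma)^{-1}$. Homotopic paths give the same transport. We claim that transport along any path $(L_s,e_s)$ between visible pairs preserves $\xi$.

Perturb the path so that the links miss the poles. The sites $e_s$, with their tangles, differ by translations in $y$ and by scalings $(w,y)\mapsto(\mu w,\mu^2y)$. Their motion is therefore induced by the product of an isotopy of $\Pi$ and an isotopy of $\R$. Consequently the path is homotopic to a path with constant site, followed by a path induced by this product isotopy. The intermediate pair is visible. Transport along the first path preserves $\xi$ by Corollary~\ref{cor:commute}, and along the second by Lemma~\ref{lem:sphere}. When $Y=\R^3$, use Lemma~\ref{lem:pass} and a commutation instead; this does not involve (F-5). The claim follows.

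Define $\xi$ for an arbitrary pair by transport from a visible one. By the claim, this is well defined and satisfies \ref{E1}. For \ref{E2}, compose $F$ with isotopies that make its ends visible, and apply Corollary~\ref{cor:commute} or Lemma~\ref{lem:pass}. For \ref{E3}, use \ref{E1} to make both sites visible and to move the diagram and both rectangles off $\infty$. Disjoint sites occupy disjoint intervals of the axis, so their rectangles are disjoint. Thus \ref{E3} is a commutation.

By Theorem~\ref{thm:extend}, $J$ extends to $\cC$. We assert that it sends the trace of every movie $M$ to the class of $M$ in $\cM$. It is enough to check single moves. For nonsingular moves this is the definition of $J$. For $X_+$, a planar isotopy carries its marking to some $\Delta_e$, and then the assertion is the definition of $\xi$. Both movies in a row of Table~\ref{tab:moves} have the same class in $\cC$ and the same class in $\cM$. Hence the assertion follows for $X_-$ by (F-3), then for $\ol X_\pm$ by (F-2), and finally for $B_\pm$ and $\ol B_\pm$ by (F-1).

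Movies with isotopic traces therefore have the same class in $\cM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All the listed moves preserve the trace. Conversely, connect $M_0$ to $M_1$ as in Theorem~\ref{thm:relative}. Every movie in the sequence has orientable trace, and so does each of its parts. By Theorem~\ref{thm:BDMS}(2), each replacement in the sequence is a composite of the moves of \cite{BDMS}.
\end{proof}

\section{Minimality of the list}\label{sec:sharp}

To compare our list with all others, we first say what counts as a move.

\begin{defn}\label{def:move}
A \emph{movie move} consists of a symmetric disk $U\subset S^2$ and two movies of tangles in $U$, with the same first and last frames, whose traces are isotopic in $U\times\R\times[0,1]$. The disk may contain $\infty$ in its interior, in which case I-moves and S-moves may occur. The move is applied by identifying $U$ with a disk in a diagram. The identification must respect the symmetry, the orientation, the direction of the axis, and the presence and position of $\infty$.
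\end{defn}

The nine moves of Table~\ref{tab:moves} have this form. Moves supported in a pair of disks off the axis are replacements, so we need not consider them.

\subsection{A test cobordism}
Let $K$ be a pair of small circles exchanged by $\tau$. Define a movie $M$ starting at $K$ as follows. Create a second pair of circles by an off-axis birth, and mark a rectangle $\Delta$ between them. Push a finger of $K$ over the new circles and across the axis, so that the diagram reads $bab$ just south of $\Delta$. Perform $X_+$ in $\Delta$, and retract the finger. Nothing meets the axis north of $\Delta$, so both (F-4) and (F-5) can be applied to $M$. The trace of $M$ consists of a disk $\Sigma'$ and two annuli, and it has exactly one fixed point.

Consider any movie whose trace is isotopic to that of $M$. It has exactly one singular move, and no fixed points occur at other times. Its other moves on the axis are therefore R-2, M-2 and M-3 moves, and its trace misses $\infty$. Besides the type of the singular move, we record three elements of $\Z_2$.
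\begin{itemize}
\item Let $\nu$ count the crossings on the axis that lie north of the disk of the singular move, at the time of that move.
\item Let $\nu_K$ count those among them that belong to the annuli.
\item Choose an arc across one annulus, with fixed endpoints. Close it up using $\{\infty\}\times[0,1]$ and fixed paths in the boundary levels that miss $\Sigma'$. Let $\lambda$ be the class of this loop in $H_1((S^3\times[0,1])\setminus\Sigma';\Z_2)=\Z_2$.
\end{itemize}
The core of the annulus bounds a disk in the initial level, which misses $\Sigma'$. So $\lambda$ does not depend on the arc.

\begin{lemma}\label{lem:invariants}
Commutations and replacements preserve the type, $\nu$, $\nu_K$ and $\lambda$. A movie move changes $(\nu,\lambda)$ by an amount that depends only on the move.
\end{lemma}

\begin{proof}
An R-2, M-2 or M-3 move preserves the parity of the number of crossings on the axis, for the disk and for the annuli separately. Hence commutations preserve $\nu$ and $\nu_K$. Replacements do not affect the frames adjacent to the singular move, so they preserve $\nu$ and $\nu_K$ too. Both operations clearly preserve the type.

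During an isotopy of the trace, $\Sigma'$ can meet the loop defining $\lambda$ only when its fixed point lies on $\{\infty\}\times[0,1]$. At that point $\Sigma'$ is normal to the fixed annulus of $\tau$. Thus $\lambda$ changes by the number of times, modulo two, that the fixed point crosses $\{\infty\}\times[0,1]$. This number is zero for commutations and replacements. For a movie move it can be read off from one chosen isotopy in $U\times\R\times[0,1]$.

It remains to consider the effect on $\nu$ of a move that contains the singular move. If $\infty\notin U$, the crossings outside $U$ contribute equally to both sides. If $\infty\in U$, the rest of the diagram is a tangle $T$, and the move determines, for each of its sides, whether $T$ lies north of the singular move. Before the singular move, the total number of crossings on the axis is even. So the parity of the number contributed by $T$ is determined by the first frame in $U$.
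\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

\begin{proof}
(1) Consider movies with one singular move, of type $(\sigma_1,\sigma_2,\varepsilon)$. Every variant of (F-1) reverses $\sigma_1$ alone. Every variant of (F-2) reverses all three signs, and every variant of (F-3) reverses $\varepsilon$ alone. Variants of (F-4) and (F-5) preserve the type. Hence $\sigma_1\sigma_2$ is changed only by (F-1), $\sigma_2$ only by (F-2), and $\varepsilon\sigma_2$ only by (F-3).

Now consider movies of the test cobordism. Variants of (F-1)--(F-3) involve only $\Sigma'$, so they preserve $\nu_K$. So do variants of (F-5), because the annuli always have an even number of crossings on the axis. On the other hand, applying (F-4) to $M$ changes $\nu_K$. Finally, (F-5) changes $\lambda$, and no variant of another family does.

(2) Suppose that a list of $k$ movie moves is complete. The two sides of any move contain equally many singular moves. Form a graph $\Gamma$ whose vertices are the eight types, with one edge for each move on the list that has exactly one singular move on each side. Apart from replacements, these are the only moves on the list that apply to a movie with one singular move. The closures of the two sides of each of (F-1)--(F-3) must be related by the list. Therefore $\Gamma$ is connected.

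If an edge can be applied to some movie of the test cobordism, label it by its effect on $(\nu,\lambda)$, using Lemma~\ref{lem:invariants}. Label the other edges by zero. The labels define a homomorphism
\[
H_1(\Gamma;\Z_2)\to\Z_2^2.
\]
Applying (F-4) or (F-5) to $M$ preserves the type, and changes $(\nu,\lambda)$ by $(1,0)$ or $(0,1)$, respectively. By completeness, each of these changes is realized by a closed walk in $\Gamma$. So the homomorphism is onto. A connected graph with eight vertices and first Betti number at least two has at least nine edges. Hence $k\ge9$.
\end{proof}

\begin{remark}
We have treated the S-move as an abbreviation, and the Reidemeister moves that it stands for sweep across the whole diagram. One may instead regard it as a move supported near $\infty$, and let it commute freely with singular moves. With that convention, (F-4) is redundant in $S^3$. Indeed, Lemma~\ref{lem:sphere} no longer needs Lemma~\ref{lem:pass}. In Corollary~\ref{cor:commute}, stretch the top and bottom of a slightly enlarged block $N$ over the poles. This pushes all other strands off the column over a neighborhood of $\Delta$. After moving $\infty$ into this neighborhood, only Step 1 of Lemma~\ref{lem:pass} is needed. The proof above, with $\nu$ left out, shows that the remaining eight moves are then optimal.
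\end{remark}

\section{Other groups of rotations}\label{sec:groups}

We conclude by applying Theorem~\ref{thm:extend} to a nontrivial finite group $G\subset SO(3)$.

\subsection{Diagrams and moves}
If $G$ is cyclic, let $\Pi$ be the plane perpendicular to its axis, so that $\Pi\times\R=S^3\setminus\{\infty\}$. Otherwise let $\Pi$ be the unit sphere, so that $\Pi\times\R=S^3\setminus\{0,\infty\}$. In the second case, pseudofree cobordisms miss $0$ and $\infty$, because isolated fixed points have cyclic stabilizers.

Remove from $\Pi/G$ the images of the points with nontrivial stabilizer. The result $\Pi^\circ$ is a plane with one or two punctures. Links and cobordisms on which $G$ acts freely correspond to links and cobordisms in $\Pi^\circ\times\R$, and we draw their diagrams on $\Pi^\circ$. For these we use the Carter--Saito theorem \cite[Theorem 7.1]{CS} in its local form: a generic cobordism has a movie, and two movies of isotopic cobordisms are related by the Carter--Saito moves in disks of $\Pi^\circ$, together with the usual isotopies of movies and commutations. The localization away from a puncture is given in the appendix of \cite{GLW}. It does not depend on the number of punctures; compare \cite{QW}.

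We allow one more elementary move. A \emph{central saddle} pushes an arc of the diagram across a puncture. Its trace is \eqref{eq:box}, where now $u$ is a coordinate on $\Pi/G$ and $y$ is the height. Upstairs, $n$ arcs meet at a center of rotation and reconnect. There are two new movie moves.
\begin{enumerate}[label=(P-\arabic*)]
\item Suppose that a crossing lies next to a puncture. It can be moved to the opposite side of the puncture by two central saddles, one for each strand. The two orders are equivalent.
\item Suppose that $G$ is cyclic, and that the diagram is the closure of a tangle $T$ with two ends whose disk contains the puncture. The closing arc can be swept from the right of $T$ to the left, either over $T$ or under it. Each sweep contains one central saddle. The two sweeps are equivalent.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:groups}}

\begin{proof}
The two saddles in (P-1) occur at different heights, so this move preserves the trace. For (P-2), let $H_+$ and $H_-$ be the disks swept out above and below $T$. They have a common boundary and enclose a ball $V$ containing $T$. There is an ambient isotopy of the quotient, preserving the axis and fixing $T$ and $\partial H_\pm$, that carries $H_+$ to $H_-$ through the complement of $V$. It can be chosen to end as a vertical translation near the center of $H_+$. It carries one sweep to the other, so (P-2) preserves the trace.

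Let $\cM$ be the category of movies modulo the moves of the theorem. The Carter--Saito theorem gives a functor $J\colon\cC_0\to\cM$, where $\cC_0$ now consists of free cobordisms. We construct $\xi$ for a larger class of sites than is required. We allow any equivariant embedding of the model cylinder that respects the orientation of $S^3$ and the direction of the axis. Call a site \emph{straight} if it is a site of Section~\ref{sec:extend} in the coordinates $(e^{i\theta}u,y)$ of $(\Pi/G)\times\R$, for some $\theta$. By shrinking and linearizing, a path of sites in $\Pi\times\R$ with straight ends is homotopic to a path of straight sites. The links can be carried along by isotopy extension.

For a straight site of size $r$, let $\Delta=\{|u|\le6r/5\}$. The model \eqref{eq:box} is independent of $t$ outside $\Delta$, and its part over $\Delta$ misses the top and bottom of the site. Call $(L,e)$ \emph{visible} if $e$ is straight, $L$ projects to a diagram, and only $T_-$ projects to $\Delta$. For a visible pair, let $\xi(L,e)$ be the central saddle.

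Let $F$ be a free cobordism between visible pairs that is a product near $e$. It misses the vertical line over the puncture. So a radial expansion, as in Step 3 of Lemma~\ref{lem:pass}, removes all its other sheets from the column over $\Delta$, and no passes arise. As in Step 1 of that lemma, commutations give the identity in \ref{E2} for $F$. The same expansion shows that every pair can be joined to a visible one. The motion of a straight site is induced by isotopies of $\Pi$ and of $\R$. It follows, as in the proof of Theorem~\ref{thm:relative}, that transport between visible pairs preserves $\xi$, as long as the site stays in $\Pi\times\R$.

If $G$ is cyclic, the site may also pass through $\infty$. The isotopy from $H_+$ to $H_-$ carries the visible pair at the central saddle of one sweep to that of the other. This gives a path $\delta$ of pairs whose site passes once through $\infty$. Move (P-2) says exactly that transport along $\delta$ preserves $\xi$. Any pair with its site centered at $\infty$ can be joined, through such pairs, to the middle of a path $\delta$ for some tangle $T$. To see this, first match the sites, then push the rest of the link into $V$, and put it in general position. Hence a general path is homotopic to a concatenation of paths $\delta^{\pm1}$ and paths whose sites stay in $\Pi\times\R$. Transport therefore extends $\xi$ to all pairs, and \ref{E1} and \ref{E2} hold.

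We turn to \ref{E3}. By \ref{E1}, we may make both sites straight and clear the other strands away. If the sites lie over different punctures, \ref{E3} is a commutation. Otherwise, shrink them to a common size $r$ and rotate one of them. We reach a position in which the link, over a disk about the puncture of radius much larger than $r$, consists of the two arcs $\operatorname{Re}u=r$ and $\operatorname{Im}u=r$, in disjoint ranges of heights.

Consider the positions in which the first arc is a graph over the imaginary axis and the second is a graph over the real axis. Those in which each arc passes on a prescribed side of the puncture form a convex set, so they are canonically isotopic. To compute one of the four morphisms in \ref{E3}, move the other arc, through such graphs, to a line at distance $10r$ from the puncture. This makes the relevant site visible. Under the canonical isotopies, the four morphisms become the four central saddles of (P-1). So \ref{E3} holds.

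By Theorem~\ref{thm:extend}, $J$ extends to all pseudofree cobordisms. It sends the trace of each elementary move to the class of that move, so movies with isotopic traces are equivalent. Finally, Lemma~\ref{lem:boxed} writes any pseudofree cobordism as a composite of free cobordisms and cobordisms $W(L,e)$. Each of the latter is a central saddle, up to isotopies of its ends. Hence every pseudofree cobordism has a movie.
\end{proof}

\end{document}
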